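\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}

\title[Recovering toric Fano manifolds]
{Recovering toric Fano manifolds from their cohomology}
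\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the $c_1$-cohomological rigidity conjecture for toric Fano
manifolds of index $i \ge 2$ whose extremal contractions have
exceptional loci of codimension less than $2i$. This covers, in index
at least two, all manifolds without small contractions and all
manifolds of dimension at most $5i-2$. For arbitrary toric Fano
$n$-folds, we show that an isomorphism of integral cohomology rings
comes from an isomorphism of varieties as soon as it preserves the
Chern classes $c_j$ with $j \le \max(2,n/2-1)$.
\end{abstract}

\maketitle

\section{Introduction}

Our topic is the reconstruction of a toric manifold, that is, a smooth
projective complex toric variety $X$, from its cohomology ring.
The Cox ring of $X$ is a polynomial ring graded by $K = H^2(X,\ZZ)$.
The degrees $w_1,\ldots,w_m \in K$ of its variables and one ample
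class determine $X$, see~\cite{Co,CLS}. The cohomology ring is
$$
H^*(X,\ZZ)
\ = \
\Sym(K) \, \Big/ \,
\Big\< \prod_{i \in P} w_i; \ P \text{ a primitive collection} \Big\>.
$$
The problem is to find the factors $w_i$ when only the ideal is given.

The $c_1$-cohomological rigidity conjecture of Cho, Lee, Masuda and
Park~\cite[Conj.~1.4]{CLMP1} predicts that two toric Fano manifolds are
isomorphic if some isomorphism of their integral cohomology rings
preserves the first Chern class. It was verified for Fano Bott
manifolds in~\cite{CLMP1}, for Picard number two in~\cite{CLMP2}, and
in~\cite{HKM} for dimension $n \le 4$ and for Picard number at least
$2n-2$. Borisov and McDuff showed that the ring together with $c_1$,
$c_2$ and a symplectic class leaves finitely many possibilities for a
toric manifold~\cite{McD}. Recently, Cho~\cite[Thm.~B]{Ch} proved that
an isomorphism of cohomology rings of toric Fano manifolds is induced
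by a toric isomorphism if it preserves \emph{all} Chern classes.

Write $\iota(X)$ for the pseudo-index of a toric Fano manifold $X$ and
$\ell(X)$ for the largest codimension of the exceptional locus of an
extremal contraction. Thus $\ell(X) \le 1$ means that $X$ has no small
contractions. Our first result confirms the conjecture, in a strong
form, under a condition which restricts neither the dimension nor the
Picard number, see Corollary~\ref{cor:c1}:

\begin{introtheorem}
Let $X$, $Y$ be toric Fano manifolds and let
$\Phi \colon H^*(X,\ZZ) \to H^*(Y,\ZZ)$ be a graded ring isomorphism
preserving $c_1$. Assume one of the following.
\begin{enumerate}
\item[(i)]
$X$ has index $i \ge 2$, and $\ell(X) < 2i$.
\item[(ii)]
$X$ and $Y$ have pseudo-index at least two, and $\ell(X) \le \iota(X)$.
\end{enumerate}
Then $\Phi$ is induced by a toric isomorphism $Y \to X$.
\end{introtheorem}

Both cases follow from Theorem~\ref{thm:main}, where the bound on
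$\ell(X)$ is replaced with a weaker combinatorial condition and the
manifolds need not be Fano. The second result applies to all toric
Fano manifolds. It sharpens Cho's theorem by dropping the upper half of
the Chern classes from the hypothesis, see Corollary~\ref{cor:cs}:

\begin{introtheorem}
Let $X$, $Y$ be toric Fano $n$-folds and let
$\Phi \colon H^*(X,\ZZ) \to H^*(Y,\ZZ)$ be a graded ring isomorphism
preserving $c_1,\ldots,c_s$, where
$$
s \ = \ \max(2,\, \ell(X)-1) \ \le \ \max(2,\, n/2-1).
$$
Then $\Phi$ is induced by a toric isomorphism $Y \to X$.
\end{introtheorem}

We do not prove the conjecture in full generality;
Remark~\ref{rem:open} states what is missing.

Cho's proof rests on the Riemann--Roch theorem and therefore needs the
whole Todd class. We argue instead with a smallest relation that
involves a degree $w_i$ not shared by $X$ and $Y$.
Section~\ref{sec:rel} provides the main tool,
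Proposition~\ref{prop:reduce}. It bounds from below the degree of a
relation among the classes of a given subspace of $H^2$.
In Section~\ref{sec:rays} we recover the Mori cone and the classes of
the exceptional loci. The use of the hard Lefschetz theorem there goes
back to Wi\'sniewski~\cite{Wi1,Wi2}, and we borrow one lemma
from~\cite{Ch}. Section~\ref{sec:iso} contains the proof of
Theorem~\ref{thm:main} and Section~\ref{sec:appl} its consequences.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relations in cohomology rings}
\label{sec:rel}

We study the ideal of relations of the cohomology ring of a single
toric manifold. The results needed later are
Proposition~\ref{prop:reduce} and Corollary~\ref{cor:reduce}.

We begin with notation and standard facts, for which we refer
to~\cite{Ba,CLS}. Let $X$ be a toric manifold of dimension $n \ge 1$
with primitive ray generators $v_1,\ldots,v_m$. The \emph{weights} of
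$X$ are the classes $w_1,\ldots,w_m \in K = H^2(X,\ZZ)$ of the invariant
prime divisors. A subset of $\{1,\ldots,m\}$ is a \emph{face} if the
corresponding $v_i$ generate a cone of the fan. The weights indexed by
the complement of a maximal face form a basis of $K$, and an ample class
has positive coordinates in each such basis. In particular, all weights
are primitive and $K$ has rank $m-n$.

Let $K^*$ be the dual lattice. Via
$\delta \mapsto (w_1(\delta),\ldots,w_m(\delta))$, it is the lattice of
linear relations among the $v_i$. For $\delta \in K^*_\RR$, we denote by
$\supp(\delta)$, $\supp^+(\delta)$ and $\supp^-(\delta)$ the sets of
indices $i$ for which $w_i(\delta)$ is nonzero, positive and negative,
respectively.

A \emph{primitive collection} is a minimal non-face $P$. There is a
unique expression
$$
\sum_{i \in P} v_i \ = \ \sum_{j \in \sigma_P} a_j v_j,
\qquad
a_j \in \ZZ_{>0},
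$$
with a face $\sigma_P$, and $\sigma_P$ is disjoint from $P$. The
\emph{primitive relation} $\delta_P \in K^*$ is given by
$w_i(\delta_P) = 1$ on $P$, by $w_j(\delta_P) = -a_j$ on $\sigma_P$,
and by zero elsewhere. The primitive relations generate the Mori cone
and hence span $K^*_\QQ$.

We view $S := \Sym(K_\QQ)$ as a ring of polynomial functions on
$K^*_\RR$, with $K$ in degree one. For an index set $\tau$, put
$f_\tau := \prod_{i \in \tau} w_i$. Then
$$
A \ := \ H^*(X,\QQ) \ = \ S/I,
\qquad
I \ = \ \< f_P; \ P \text{ a primitive collection} \>.
$$
For a face $\tau$, the product $f_\tau$ represents the nonzero class of
the orbit closure $V(\tau)$. So $\tau$ is a face if and only if
$f_\tau \notin I$.

\begin{proposition}
\label{prop:reduce}
Let $\tau$ be a face and $L \subseteq K_\QQ$ a vector subspace. Let
$J \subseteq S$ be the ideal generated by the $f_{P \setminus \tau}$,
where $P$ runs through the primitive collections such that $\delta_P$
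vanishes on $L$. Then $J \cap \Sym(L) = 0$.
\end{proposition}

We prepare the proof and the subsequent corollary with two lemmas.

\begin{lemma}
\label{lem:eff}
Let $\lambda$ be an ample class and $0 \ne \delta \in K^*_\RR$.
\begin{enumerate}
\item[(i)]
If $\supp^-(\delta)$ is a face, then $\lambda(\delta) > 0$.
If $\lambda(\delta) > 0$, then $\supp^+(\delta)$ is not a face.
\item[(ii)]
Let $\delta$ be integral and $\supp^-(\delta)$ a face. Let
$\gamma \in K^*$ be different from $\delta$, with $w_i(\gamma) \le 1$
for all $i$ and $\supp^+(\gamma) \subseteq \supp(\delta)$.
Then $\lambda(\gamma) < \lambda(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(i), choose a maximal face containing $\supp^-(\delta)$. The weights
outside this face form a basis of $K$, they are nonnegative on $\delta$,
and $\lambda$ is a positive combination of them. This proves the first
statement, and the second follows by applying the first to $-\delta$.
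In~(ii), we have $\supp^-(\delta-\gamma) \subseteq \supp^-(\delta)$, so
that~(i) applies to $\delta - \gamma$.
\end{proof}

\begin{lemma}
\label{lem:colon}
For every face $\tau$, the ideal quotient $I : f_\tau$ is generated by
the products $f_{P \setminus \tau}$, where $P$ runs through the
primitive collections.
\end{lemma}

\begin{proof}
The monomials belonging to the sets $P \setminus \tau$ generate the
Stanley--Reisner ideal of the star of $\tau$. Hence the
$f_{P \setminus \tau}$ generate the kernel of the surjective restriction
map $S \to H^*(V(\tau),\QQ)$. By Poincar\'e duality on $V(\tau)$, a
polynomial $g$ lies in this kernel if and only if
$\int_X f_\tau gh = 0$ for all $h \in S$. By Poincar\'e duality on $X$,
this means $f_\tau g \in I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
The argument is a linear programming version of Gr\"obner reduction for
toric ideals. Fix an ample class $\lambda$ and consider
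$$
\Gamma \ := \
\{\xi \in K^*_\RR; \ w_i(\xi) \ge 0 \text{ for all } i \notin \tau\}.
$$
This closed cone has the curve class $\lambda^{n-1}$ in its interior.
By Lemma~\ref{lem:eff}, the linear form $\lambda$ is positive on
$\Gamma \setminus \{0\}$.

Let $g \in J \cap \Sym(L)$ and $\xi \in \Gamma$. Then $\lambda$ attains
its minimum on $(\xi + L^\perp) \cap \Gamma$ at some point $\xi_0$.
Consider a primitive collection $P$ with $\delta_P \in L^\perp$.
If $w_i(\xi_0) > 0$ held for all $i \in P \setminus \tau$, then
$\xi_0 - t\delta_P$ would lie in $(\xi + L^\perp) \cap \Gamma$ for small
$t > 0$. As $\lambda(\delta_P) > 0$, this contradicts minimality.
Therefore all generators of $J$ vanish at $\xi_0$, and
$g(\xi) = g(\xi_0) = 0$. So $g$ vanishes on $\Gamma$, which forces
$g = 0$.
\end{proof}

\begin{corollary}
\label{cor:reduce}
Let $\tau$ be a face and $0 \ne g \in \Sym^d(L)$ with $f_\tau g \in I$.
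Then there is a primitive collection $P$ with $|P| \le |\tau| + d$ such
that $\delta_P$ does not vanish on $L$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:colon}, the polynomial $g$ lies in the ideal generated
by the $f_{P \setminus \tau}$ with $|P \setminus \tau| \le d$.
Now apply Proposition~\ref{prop:reduce}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremal rays}
\label{sec:rays}

We compare the extremal contractions of two toric manifolds with the
same cohomology ring; the outcome is Proposition~\ref{prop:rays}.
A primitive collection $P$ is \emph{extremal} if $\delta_P$ spans an
extremal ray of the Mori cone. We use the following results of Reid,
see~\cite[Sec.~2]{Re} and~\cite[Thm.~1.5]{Ca}.

\begin{theorem}
\label{thm:reid}
The primitive generator of each extremal ray of the Mori cone of $X$ is
of the form $\delta_P$. For an extremal $P$, set $k := |P|$ and
$l := |\sigma_P|$.
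\begin{enumerate}
\item[(i)]
If a face $\nu$ contains $\sigma_P$ and is disjoint from $P$, then
$\nu \cup (P \setminus \{i\})$ is a face for each $i \in P$.
\item[(ii)]
The contraction of the ray has exceptional locus $V(\sigma_P)$ and maps
it onto a variety of dimension $n-k-l+1$. The nontrivial fibers are
copies of $\PP^{k-1}$, whose lines have class $\delta_P$.
\end{enumerate}
\end{theorem}

Thus $\ell(X)$ is the maximum of $|\sigma_P|$ over the extremal $P$.
The contraction is semismall if and only if $k \le l+1$, in which case
we call $P$ \emph{semismall}. By~(i), no primitive collection other than
$P$ lies in $\supp(\delta_P)$. Consequently,
\begin{equation}
\label{eq:k}
|P| \ = \ \min\{ \deg(g); \ g \in I \text{ homogeneous}, \
g(\delta_P) \ne 0 \}.
\end{equation}
If $X$ is Fano, then $c_1 = w_1 + \ldots + w_m$ is ample and every
extremal $P$ satisfies
\begin{equation}
\label{eq:fano}
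k - l \ \ge \ c_1(\delta_P) \ \ge \ \iota(X),
\qquad\qquad
k+l-1 \ \le \ n.
\end{equation}
In particular, a semismall $P$ then has $k = l+1$ and all coefficients
$a_j$ equal to one. The next lemma follows the argument
of~\cite[Prop.~4.3]{Ca}.

\begin{lemma}
\label{lem:nonext}
If $X$ is Fano and the primitive collection $P$ is not extremal, then
$|P| \ge c_1(\delta_P) > \iota(X)$.
\end{lemma}

\begin{proof}
Write $\delta_P = \sum t_Q \delta_Q$ with $Q$ extremal and $t_Q \ge 0$.
The class $\sum_{i \in P} w_i$ takes the value $|P|$ on $\delta_P$ and
a value at most $|P \cap Q| < |P|$ on each $\delta_Q$. Hence
$\sum t_Q > 1$, and~\eqref{eq:fano} gives $c_1(\delta_P) > \iota(X)$.
\end{proof}

\begin{setting}
\label{set:two}
Let $X$, $Y$ be toric manifolds and
$\Phi \colon H^*(X,\ZZ) \to H^*(Y,\ZZ)$ a graded ring isomorphism.
We assume one of the following.
\begin{enumerate}
\item[(a)]
Neither $X$ nor $Y$ has a semismall extremal contraction, and $\Phi$
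sends some ample class to an ample class.
\item[(b)]
$X$ and $Y$ are Fano, and $\Phi$ preserves $c_1$ and $c_2$.
\end{enumerate}
We identify the two rings via $\Phi$. Then $X$ and $Y$ share $n$, $m$,
$K$, $S$, $I$ and $A$. Data belonging to $Y$, such as $w_i'$ and
$f'_\tau$, carry a prime. Fix a class $\lambda \in K$ which is ample on
both. As $\lambda^n$ is positive on both, the two integrals on $A$
coincide. So all weights of $X$ and $Y$ are positive on the curve class
$\eta := \lambda^{n-1}$.
\end{setting}

In either case, $|\sigma_P| < |P|$ holds for all extremal collections
of $X$ and of $Y$.

\begin{proposition}
\label{prop:rays}
In Setting~\ref{set:two}, the Mori cones of $X$ and $Y$ coincide.
Let $P$ and $P'$ be the extremal collections of $X$ and $Y$ belonging
to the same ray, with associated faces $\sigma$ and $\sigma'$. Then
$$
|P| \ = \ |P'|,
\qquad
|\sigma| \ = \ |\sigma'|,
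\qquad
f_\sigma - \alpha f'_{\sigma'} \ \in \ I
\quad \text{for some } \alpha \in \QQ^*.
$$
\end{proposition}

The proof uses two lemmas. The first is~\cite[Cor.~3.6]{Ch}, and we
reproduce Cho's argument for convenience. The second describes the
annihilator of an exceptional locus without reference to the weights.

\begin{lemma}
\label{lem:cho}
In case~(b), we have $\sum w_i^2 = \sum (w_i')^2$ in $S$.
\end{lemma}

\begin{proof}
Denote the two sums by $M$ and $M'$. Both represent $c_1^2 - 2c_2$, so
$M' - M = \sum \nu_P f_P$, where $P$ runs through the primitive
collections of $X$ with two elements. The nonzero values
$w_i(\delta_P)$ of such a $P$ are $1,1$ or $1,1,-1$. In the latter case
$P$ is extremal by Lemma~\ref{lem:nonext}. In both cases, $P$ is the
only primitive collection in $\supp(\delta_P)$, which gives
$\nu_P = M'(\delta_P) - M(\delta_P)$.

If $c_1(\delta_P) = 2$, then $M'(\delta_P) \ge 2$. If
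$c_1(\delta_P) = 1$, then $M'(\delta_P)$ is odd. It is then at least
three, because a nonzero relation involves at least two rays. So all
$\nu_P$ are nonnegative, and $M'(\eta) \ge M(\eta)$, with equality only
if $M' = M$. By symmetry, equality holds.
\end{proof}

\begin{lemma}
\label{lem:ann}
Let $P$ be extremal with $\sigma := \sigma_P$ and $k := |P| > |\sigma|$.
Write $S = S_0[t]$, where $S_0 := \Sym(\delta_P^\perp)$ and $t \in K$
satisfies $t(\delta_P) = 1$. Let $\mathfrak{b} \subseteq S_0$ be the
ideal generated by the coefficients of all elements of $I$ having degree
less than $k$ in $t$. Then
$$
I : f_\sigma \ = \ I + \mathfrak{b}S.
$$
\end{lemma}

\begin{proof}
Let $\mathfrak{c} \subseteq S_0$ be generated by the
$f_{Q \setminus \sigma}$, where $Q$ runs through the primitive
collections disjoint from $P$. Consider any primitive collection
$Q \ne P$. If $(Q \setminus P) \cup \sigma$ were a face, then
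Theorem~\ref{thm:reid}~(i), applied with $i \in P \setminus Q$, would
give a face containing $Q$. So $(Q \setminus P) \cup \sigma$ contains a
primitive collection, and $f_{Q \setminus \sigma} \in \mathfrak{c}S$.
Lemma~\ref{lem:colon} yields
$$
I : f_\sigma \ = \ \<f_P\> + \mathfrak{c}S \ = \ I + \mathfrak{c}S.
$$

It remains to show $\mathfrak{b} = \mathfrak{c}$. The polynomial $f_P$
is monic of degree $k$ in $t$. Hence an element of $I$ of degree less
than $k$ in $t$ maps to zero in $(S_0/\mathfrak{c})[t]$, and
$\mathfrak{b} \subseteq \mathfrak{c}$. Conversely, let $Q$ be disjoint
from $P$. Then $f_Q = f_{Q \setminus \sigma}f_{Q \cap \sigma}$ has
degree $|Q \cap \sigma| < k$ in $t$, and its leading coefficient is a
nonzero rational multiple of $f_{Q \setminus \sigma}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rays}]
First let $P$ be a semismall extremal collection of $X$, so that we are
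in case~(b). Set $k := |P|$ and $b_i := w_i'(\delta_P)$. We have
$\sum b_i = 1$ and, by Lemma~\ref{lem:cho}, $\sum b_i^2 = 2k-1$. Thus
$$
\sum b_i(b_i+1) \ = \ 2k.
$$
By Lemma~\ref{lem:eff}, the indices with $b_i > 0$ do not form a face
of $Y$. By~\eqref{eq:k}, there are at least $k$ of them. It follows that
$k$ of the $b_i$ equal $1$, that $k-1$ of them equal $-1$, and that the
others vanish. Again by~\eqref{eq:k}, the indices with $b_i = -1$ form a
face of $Y$. Hence every ample class of $Y$ is positive on $\delta_P$.

Assume now $\Nef(Y) \not\subseteq \Nef(X)$. Since $X$ and $Y$ have a
common ample class, there is a rational class $\mu$ which is ample on
$Y$ and lies on the boundary of $\Nef(X)$. Choose an extremal collection
$P$ of $X$ with $\mu(\delta_P) = 0$. By the first step, $P$ is not
semismall, so $k := |P|$ and $l := |\sigma_P|$ satisfy $k \ge l+2$.
The class $\mu$ is a pullback under the contraction of $\delta_P$.
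Theorem~\ref{thm:reid}~(ii) gives
$$
\mu^{n-k-l+2} f_{\sigma_P} \ \in \ I,
\qquad\text{and hence}\qquad
\mu^{n-2l} f_{\sigma_P} \ \in \ I.
$$
As $f_{\sigma_P}$ is a nonzero class in $H^{2l}(Y,\QQ)$, this
contradicts the hard Lefschetz theorem on $Y$. By symmetry, the nef
cones coincide, and so do the Mori cones.

For $P$ and $P'$ as in the assertion, \eqref{eq:k} gives $|P| = |P'|$.
The ideal $\mathfrak{b}$ of Lemma~\ref{lem:ann} depends only on $I$,
$\delta_P$ and $|P|$. Therefore $f_\sigma$ and $f'_{\sigma'}$ have the
same annihilator in $A$. By Poincar\'e duality, every ideal of $A$
equals its double annihilator. So these two nonzero homogeneous classes
generate the same ideal and are proportional.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isomorphisms of toric manifolds}
\label{sec:iso}

We now combine the two preceding sections to show that the weights of
$X$ and $Y$ agree. The following notion singles out the primitive
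collections which can be handled without higher Chern classes.

\begin{definition}
\label{def:tame}
A primitive collection $P$ of $X$ is \emph{tame} if
$$
\delta_P \ \in \
\cone\bigl(\delta_Q; \ Q \text{ extremal}, \ |\sigma_Q| < |P|\bigr)
\ + \
\lin\bigl(\delta_Q; \ |Q| < |P|\bigr),
$$
where $Q$ denotes primitive collections of $X$. We call $X$ \emph{tame}
if all its primitive collections are tame.
\end{definition}

\begin{remark}
\label{rem:tame}
Every primitive collection with more than $\ell(X)$ elements is tame.
In Setting~\ref{set:two}, every extremal collection is tame as well.
\end{remark}

\begin{theorem}
\label{thm:main}
Let $X$, $Y$ be toric manifolds and
$\Phi \colon H^*(X,\ZZ) \to H^*(Y,\ZZ)$ a graded ring isomorphism.
Then $\Phi$ is induced by a toric isomorphism $Y \to X$ in each of the
following cases.
\begin{enumerate}
\item[(a)]
Neither $X$ nor $Y$ has a semismall extremal contraction, $X$ is tame,
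and $\Phi$ sends some ample class to an ample class.
\item[(b)]
$X$ and $Y$ are Fano, $\Phi$ preserves $c_1,\ldots,c_s$ for some
$s \ge 2$, and all primitive collections of $X$ with more than $s+1$
elements are tame.
\end{enumerate}
\end{theorem}

For the rest of the section, we keep these assumptions and the notation
of Setting~\ref{set:two}.

\begin{construction}
\label{constr:crit}
Suppose that the multisets of weights of $X$ and $Y$ differ. Renumber
the weights of $Y$ so that, for a suitable
$C \subsetneq \{1,\ldots,m\}$, we have
\begin{equation}
\label{eq:C}
w_i = w_i' \ \text{ for all } i \in C,
\qquad\qquad
w_i \ne w_j' \ \text{ for all } i,j \notin C.
\end{equation}
All weights are primitive and positive on $\eta$. So, for
$i,j \notin C$, the weights $w_i$ and $w_j'$ are not even proportional.
A subset $\tau \subseteq C$ is a face of $X$ if and only if it is a face
of $Y$, because $f_\tau = f'_\tau$. Set
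$$
L \ := \ \lin(w_i, \, w_i'; \ i \notin C) \ \subseteq \ K_\QQ.
$$
Call a primitive collection $P$ of $X$ \emph{neutral} if $\delta_P$
vanishes on $L$. Since $L \ne 0$, there are non-neutral ones. Those of
minimal cardinality are \emph{critical}, and from now on $k$ denotes
their cardinality. For a critical $P$, set
$$
T_P \ := \ \{i \notin C; \ w_i'(\delta_P) > 0\}.
$$
\end{construction}

With this notation, Corollary~\ref{cor:reduce} says that for every face
$\tau$ of $X$ we have
\begin{equation}
\label{eq:gap}
0 \ne g \in \Sym^d(L), \quad f_\tau g \in I
\qquad \Longrightarrow \qquad
|\tau| + d \ \ge \ k.
\end{equation}
As a first consequence, every critical $P$ satisfies
\begin{equation}
\label{eq:T}
|T_P| \ \ge \ |P \setminus C|.
\end{equation}
Indeed, we may assume $P \not\subseteq C$, so that $\tau := P \cap C$ is
a face. The set $\tau \cup T_P$ is the positive support of $\delta_P$
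with respect to $Y$. By Lemma~\ref{lem:eff}, it is not a face of $Y$.
Hence $f_\tau f'_{T_P} \in I$, and~\eqref{eq:gap} applies.

\begin{proposition}
\label{prop:crit}
Every critical collection $P$ has the following properties.
\begin{enumerate}
\item[(i)]
We have $|T_P| = |P \setminus C|$, and $w_i'(\delta_P) = 1$ for all
$i \in T_P$.
\item[(ii)]
The indices $i$ with $w_i'(\delta_P) < 0$ form a face of $Y$.
\item[(iii)]
$P$ is not contained in $C$.
\end{enumerate}
\end{proposition}

For collections that are not tame, the proof requires a statement on
power sums of integers.

\begin{lemma}
\label{lem:sums}
Let $k \ge 2$ and let $a,b \in \ZZ^r$ satisfy
$\sum a_i^j = \sum b_i^j$ for $1 \le j \le \max(2,k-1)$. Assume that
all $a_i$ are at most $1$, that the absolute values of the negative
$a_i$ add up to at most $k-2$, and that $b$ has at least as many
positive entries as $a$. Then $a$ and $b$ agree up to order.
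\end{lemma}

\begin{proof}
Assume first that all $a_i$ are at least $-1$, and let $d$ be the number
of positive ones. Then $\sum b_i(b_i+1) = 2d$. So exactly $d$ of the
$b_i$ equal $1$ and the others lie in $\{0,-1\}$. Comparing sums gives
the claim.

Now let some $a_i$ be at most $-2$, so that $k \ge 4$. Suppose that the
Laurent polynomial $p := \sum x^{b_i} - \sum x^{a_i}$ is nonzero. It
vanishes to order at least $k$ at $x = 1$. By Descartes' rule of signs,
its sequence of nonzero coefficients has at least $k$ sign changes.
If this sequence has $\rho$ maximal blocks of negative terms, then
$k \le 2\rho$. Choose exponents $e_1 > \ldots > e_\rho$, one from each
block. They occur among the $a_i$, and any two differ by at least two.
As $e_1 \le 1$, we get
$$
2\rho - 2 \ \ge \ k-2 \ \ge \ 1 + 3 + \ldots + (2\rho-3)
\ = \ (\rho-1)^2.
$$

This leaves $(\rho,k) = (2,4)$ and $(\rho,k) = (3,6)$. In both cases
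$k = 2\rho$, so the lowest coefficient of $p$ is positive and some $b_i$
is less than $e_\rho$. For $k = 4$, the only negative entry of $a$ is
$e_2 = -2$. Then $\sum a_i(a_i-1) = 6$, whereas
$\sum b_i(b_i-1) \ge 12$. For $k = 6$, the negative entries of $a$ are
$e_2 = -1$ and $e_3 = -3$. Then $\sum a_i(a_i-1) = 14$, whereas
$\sum b_i(b_i-1) \ge 20$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Set $\delta := \delta_P$. For $i \notin C$, write $a_i := w_i(\delta)$
and $b_i := w_i'(\delta)$.

\emph{Case 1: $P$ is tame.}
Let $Q$ be an extremal collection of $X$ such that $\sigma := \sigma_Q$
has less than $k$ elements. Take $Q'$, $\sigma'$ and $\alpha$ from
Proposition~\ref{prop:rays}. The sets $\sigma \cap C$ and
$\sigma' \cap C$ coincide; call this face $\tau$. Then
$$
f_\tau \cdot
\bigl(f_{\sigma \setminus C} - \alpha f'_{\sigma' \setminus C}\bigr)
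\ \in \ I.
$$
The second factor is a form of degree $|\sigma| - |\tau|$ in $\Sym(L)$,
so it vanishes by~\eqref{eq:gap}. No factor of $f_{\sigma \setminus C}$
is proportional to a factor of $f'_{\sigma' \setminus C}$. Unique
factorization therefore gives $\sigma = \sigma' \subseteq C$. Since
moreover $|Q| = |Q'|$, the class $\xi = \delta_Q$ satisfies
\begin{equation}
\label{eq:pos}
w_i(\xi) \ge 0, \quad w_i'(\xi) \ge 0
\quad \text{for all } i \notin C,
\qquad
\sum_{i \notin C} w_i(\xi) \ = \ \sum_{i \notin C} w_i'(\xi).
\end{equation}

The conditions~\eqref{eq:pos} define a convex cone containing $L^\perp$.
All primitive collections with less than $k$ elements are neutral. Thus,
by tameness, $\xi = \delta$ satisfies~\eqref{eq:pos}. In particular, the
negative support of $\delta$ with respect to $Y$ is the face
$\sigma_P \subseteq C$, which is~(ii). Furthermore, the $b_i$ are
nonnegative and add up to $|P \setminus C|$. Together with~\eqref{eq:T},
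this gives~(i). If $P$ were contained in $C$, then all $a_i$ and $b_i$
would vanish and $P$ would be neutral. This proves~(iii).

\emph{Case 2: $P$ is not tame.}
Then we are in case~(b) with $k-1 \le s$, and $P$ is not extremal.
Lemma~\ref{lem:nonext} gives $c_1(\delta) \ge 2$. Hence the absolute
values of the negative $w_i(\delta)$ add up to at most $k-2$. Consider
$$
p_j \ := \ \sum_{i \notin C} w_i^j - \sum_{i \notin C} (w_i')^j
\ \in \ \Sym^j(L).
$$
The total Chern classes are $\prod(1+w_i)$ and $\prod(1+w_i')$. By
Newton's identities, $p_j \in I$ for $j \le s$. So~\eqref{eq:gap} yields
$p_j = 0$ for $0 \le j \le k-1$, and Lemma~\ref{lem:cho} yields
$p_2 = 0$. Evaluating at $\delta$ and using~\eqref{eq:T}, we can apply
Lemma~\ref{lem:sums}. Thus the $a_i$ and the $b_i$ agree up to order,
which proves~(i).

Let $T := \{i \notin C; \ b_i < 0\}$. The negative support of $\delta$
with respect to $Y$ is $(\sigma_P \cap C) \cup T$, and it has
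$|\sigma_P| < k$ elements. By~\eqref{eq:gap}, the product
$f_{\sigma_P \cap C}f'_T$ does not lie in $I$. This proves~(ii).

For~(iii), assume $P \subseteq C$. Then no $a_i$ is positive and, as $P$
is not neutral, some $a_i$ is negative. Let $\nu$ be the number of
distinct negative values among the $a_i$. Fix one such value $e$ and let
$r$ be its multiplicity. Then $r + \nu - 1 \le k-2$. Choose
$q \in \QQ[x]$ of degree $\nu$ with $q(e) = 1$ which vanishes at zero
and at the other negative values. Differentiating $p_{h+j} = 0$ exactly
$h$ times in the direction $\delta$ gives
$$
\sum_{i \notin C} a_i^h w_i^j \ = \ \sum_{i \notin C} b_i^h (w_i')^j
\qquad \text{for } 0 \le h \le \nu, \quad 1 \le j \le r.
$$
Combining these identities with the coefficients of $q$, we obtain
$$
\sum_{a_i = e} w_i^j \ = \ \sum_{b_i = e} (w_i')^j
\qquad \text{for } 1 \le j \le r.
$$
Both sums have $r$ terms. By Newton's identities in the integral domain
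$S$, the two families of weights agree up to order. This
contradicts~\eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the multisets of weights differ and perform
Construction~\ref{constr:crit}. Among the sets $P \cap C$ with $P$
critical, choose one of maximal cardinality and call it $\tau$. By
Proposition~\ref{prop:crit}~(iii), it is a face, and
$d := k - |\tau|$ is positive. Let $\mathcal{P}$ be the set of critical
collections containing $\tau$. Every $Q \in \mathcal{P}$ satisfies
$Q \cap C = \tau$, and thus $f_{Q \setminus \tau} \in \Sym^d(L)$.
Choose $P \in \mathcal{P}$ with $\lambda(\delta_P)$ maximal. We will
show
\begin{equation}
\label{eq:goal}
f'_{T_P} \ = \ f_{P \setminus \tau}.
\end{equation}

The form $f'_{T_P}$ has degree $d$ and lies in $I : f_\tau$. A
non-neutral primitive collection $Q$ with $|Q \setminus \tau| \le d$
must have exactly $k$ elements and contain $\tau$, so it belongs to
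$\mathcal{P}$. By Lemma~\ref{lem:colon}, there are
$\alpha_Q \in \QQ$ such that
$$
f'_{T_P} - \sum_{Q \in \mathcal{P}} \alpha_Q f_{Q \setminus \tau}
\ \in \
\< f_{N \setminus \tau}; \ N \text{ neutral} \> \, \cap \, \Sym(L).
$$
The right hand side is zero by Proposition~\ref{prop:reduce}. Hence both
sides of~\eqref{eq:goal} lie in the span of the $f_{Q \setminus \tau}$,
where $Q \in \mathcal{P}$.

An element of this span is determined by its values at the points
$\delta_R$, where $R \in \mathcal{P}$. Indeed, we have
$f_{Q \setminus \tau}(\delta_Q) = 1$. For $R \ne Q$, the condition
$f_{Q \setminus \tau}(\delta_R) \ne 0$ implies
$Q \subseteq \supp(\delta_R)$, and so
$\lambda(\delta_Q) < \lambda(\delta_R)$ by Lemma~\ref{lem:eff}~(ii).
The evaluation matrix is therefore unitriangular.

Both sides of~\eqref{eq:goal} take the value one at $\delta_P$. Let
$R \in \mathcal{P}$ be different from $P$. By the choice of $P$, the
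right hand side vanishes at $\delta_R$. Suppose that the left hand side
does not. With respect to $Y$, the class $\delta_P$ then has entries at
most one, and its positive support $\tau \cup T_P$ lies in the support
of $\delta_R$. By Proposition~\ref{prop:crit}~(ii), we may apply
Lemma~\ref{lem:eff}~(ii) on $Y$. It gives
$\lambda(\delta_P) < \lambda(\delta_R)$, against the choice of $P$.
This proves~\eqref{eq:goal}.

Since $d \ge 1$, equation~\eqref{eq:goal} makes some $w_i$ proportional
to some $w_j'$ with $i,j \notin C$, a contradiction. So we may assume
$w_i = w_i'$ for all $i$. Then the $v_i$ and the $v_i'$ satisfy the same
linear relations. As they generate their lattices, $v_i' \mapsto v_i$
extends to a lattice isomorphism. It respects the fans, because on both
sides the faces are the sets $\tau$ with $f_\tau \notin I$. The
resulting toric isomorphism $Y \to X$ pulls back $w_i$ to $\Phi(w_i)$
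and hence induces $\Phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}
\label{sec:appl}

We derive the two theorems of the introduction, describe component
groups of automorphism groups, and illustrate the hypotheses by
examples.

\begin{corollary}
\label{cor:c1}
Let $X$, $Y$ be toric Fano $n$-folds and
$\Phi \colon H^*(X,\ZZ) \to H^*(Y,\ZZ)$ a graded ring isomorphism
preserving $c_1$. Then $\Phi$ is induced by a toric isomorphism in each
of the following cases.
\begin{enumerate}
\item[(i)]
$X$ has index $i \ge 2$, and $\ell(X) < 2i$. The latter holds if $X$ has
no small contractions or if $n \le 5i-2$.
\item[(ii)]
$X$ and $Y$ have pseudo-index at least two, and $\ell(X) \le \iota(X)$.
The latter holds if $n \le 3\iota(X)$.
\item[(iii)]
$X$ and $Y$ have pseudo-index at least two, and $X$ is tame.
\end{enumerate}
\end{corollary}

\begin{proof}
In case~(i), also $Y$ has index $i$. So in all cases~\eqref{eq:fano}
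excludes semismall extremal contractions on $X$ and $Y$. By
Theorem~\ref{thm:main}~(a), it suffices to see that $X$ is tame.

Let $P$ be a non-extremal primitive collection. Lemma~\ref{lem:nonext}
gives $|P| \ge c_1(\delta_P) > \iota(X)$. In case~(i), the number
$c_1(\delta_P)$ is a multiple of $i$ exceeding $i$, so $|P| \ge 2i$.
Thus $|P| > \ell(X)$ in cases~(i) and~(ii), and Remark~\ref{rem:tame}
applies. The statements on $n$ follow from
$2\ell(X) \le n+1-\iota(X)$, a consequence of~\eqref{eq:fano}.
\end{proof}

\begin{corollary}
\label{cor:cs}
Let $X$, $Y$ be toric Fano $n$-folds and $s := \max(2,\ell(X)-1)$. Every
graded ring isomorphism $H^*(X,\ZZ) \to H^*(Y,\ZZ)$ preserving
$c_1,\ldots,c_s$ is induced by a toric isomorphism. We have
$s \le \max(2,n/2-1)$. In particular, $c_1$ and $c_2$ suffice if
$\ell(X) \le 3$ or $n \le 7$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main}~(b) with Remark~\ref{rem:tame}.
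From~\eqref{eq:fano} we get $\ell(X) \le n/2$.
\end{proof}

The next statement refines the description of the component group
in~\cite[Cor.~C]{Ch}, which uses the total Chern class.

\begin{corollary}
\label{cor:aut}
Let $X$ be a toric Fano manifold. Then $\Aut(X)/\Aut(X)^0$ is isomorphic
to the group of graded automorphisms of $H^*(X,\ZZ)$ fixing
$c_1,\ldots,c_s$, with $s$ as in Corollary~\ref{cor:cs}. If $X$ is tame
and $\iota(X) \ge 2$, it is isomorphic to the stabilizer of $c_1$ alone.
\end{corollary}

\begin{proof}
Corollaries~\ref{cor:c1} and~\ref{cor:cs} identify the image of the
action of $\Aut(X)$ on cohomology. Its kernel is the image of the group
of degree preserving automorphisms of the Cox ring. The latter group is
connected, see~\cite[Sec.~4]{Co}, so the kernel is $\Aut(X)^0$.
\end{proof}

\begin{example}[Tame manifolds with large $\ell(X)$]
For $r \ge 3$, let $X$ be the blow-up of $(\PP^r)^r$ along a product of
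$r$ coordinate hyperplanes. Let $P_j$ be the set of rays of the $j$-th
factor, $Q$ the set of the $r$ rays defining the center, and $e$ the new
ray. The primitive collections are
$$
Q,
\qquad
Q_j \ := \ (P_j \setminus Q) \cup \{e\},
\qquad
P_j,
\qquad\qquad
j = 1,\ldots,r.
$$
We have $\sigma_Q = \{e\}$, $\sigma_{Q_j} = Q \setminus P_j$ and
$\delta_{P_j} = \delta_Q + \delta_{Q_j}$. The extremal collections are
$Q$ and the $Q_j$, of anticanonical degrees $r-1$ and $2$. So $X$ is
Fano of Picard number $r+1$, with $\iota(X) = 2$ and $\ell(X) = r-1$.
As $|P_j| = r+1 > \ell(X)$, the manifold $X$ is tame and
Corollary~\ref{cor:c1}~(iii) applies.
\end{example}

\begin{example}[A manifold that is not tame]
In Batyrev's classification for Picard number three~\cite{Ba}, take five
sets of ray generators with $2,4,2,4,2$ elements and sums $v,y,z,t,u$,
subject to the primitive relations
$$
v+y = t,
\qquad
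y+z = u,
\qquad
t+u = y,
\qquad
z+t = 0,
\qquad
u+v = 0.
$$
This defines a toric Fano manifold of dimension $11$ and index two.
The first three relations are extremal and form a basis of $K^*$. The
last one is the sum of the first and the third, whose exceptional loci
have codimension four. Its primitive collection has four elements and
all others have six, so it is not tame. Here Corollary~\ref{cor:cs}
requires $c_1$, $c_2$ and $c_3$.
\end{example}

\begin{remark}
\label{rem:open}
Two things separate Corollary~\ref{cor:c1} from the full conjecture.
The hard Lefschetz theorem does not detect semismall extremal
contractions, and we need $c_2$ to locate them. For a critical
collection that is not tame, we need $c_1,\ldots,c_{k-1}$ in the proof
of Proposition~\ref{prop:crit}. We do not know whether these
assumptions can be removed for Fano manifolds. Outside the Fano case,
the condition on semismall contractions in Theorem~\ref{thm:main}~(a)
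cannot be dropped: the Hirzebruch surface $\mathbb{F}_2$ deforms to the
tame surface $\PP^1 \times \PP^1$, and the induced isomorphism of
cohomology rings matches suitable ample classes.
\end{remark}

\end{document}
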